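\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\cl}{cl}

\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\title[Matroids with no large independent flat]{A short proof of the Nelson--Norin theorem on independent flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nelson and Norin proved that, among simple rank-$r$ matroids with no independent flat of size $t+1$, a balanced direct sum of $t$ binary projective geometries has the fewest elements, and that it is the only minimizer when $r \ge 2t$. We give a short, self-contained proof of both statements that uses no contraction, duality or excluded-minor theorem.
\end{abstract}

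\maketitle

\section{Introduction}

A \emph{claw} of a matroid is an independent flat, and a \emph{$k$-claw} is one with $k$ elements. For integers $r \ge 0$ and $t \ge 1$, split $r$ into $t$ nonnegative integers that are as equal as possible, and let $M_{r,t}$ be the direct sum of the binary projective geometries with these ranks. A claw meets each summand at most once, so $M_{r,t}$ has no $(t+1)$-claw.

Nelson and Nomoto \cite{nomoto} conjectured that no simple rank-$r$ binary matroid with this property is smaller, and settled the case $t=2$. Nelson and Norin \cite{nn} then proved the conjecture for arbitrary matroids. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Nelson and Norin]\label{main}
Let $r$ and $t$ be positive integers. Every simple rank-$r$ matroid $M$ without a $(t+1)$-claw satisfies $|M| \ge |M_{r,t}|$. When $r \ge 2t$, equality forces $M \cong M_{r,t}$.
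\end{theorem}

The proof in \cite{nn}, which is the only earlier one we know, contracts a $t$-claw and simplifies, after showing that these operations create no new claws. Most of its length goes to the equality case. There the structure of $M$ is lifted inductively from that of the contraction in a sequence of seven claims. The induction has to carry along the exceptional minimizers with $t<r<2t$, which are classified beforehand by duality, and the projective geometries are recognized using Tutte's excluded-minor theorem.

We instead restrict to a flat complementary to a maximal claw; such a restriction plainly has no new claws. The resulting count applies to \emph{every} maximal claw, and this lets us read off the structure of a minimizer directly. Lying in a common triangle is an equivalence relation, and when $r \ge 2t$ the pigeonhole principle shows that there are $t$ classes. Each class is then covered by the case $t=1$. No structure is lifted from a smaller matroid, and the exceptional minimizers play no role, although their description follows in a few lines at the end.

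Several ingredients come from earlier work. The doubling count behind the bound is due to Nelson and Norin, who already carry it out with a hyperplane when $t=1$ \cite[Lemma 3.1]{nn}. The use of a second $t$-claw to find triangles \cite[3.3.4]{nn} and the final comparison with the case $t=1$ are also theirs. In work on covering numbers, Ge runs their contraction argument with a claw of maximum size \cite[Lemma 2.6]{ge1}, and uses induction on a flat complementary to a maximally chosen one \cite[Theorem 2.4]{ge2}; neither result concerns the exact bound or its equality case. The equivalence relation is modelled on a familiar proof of Tur\'an's theorem, in which non-adjacency in an extremal graph is shown to be transitive (see \cite{book}).

\vskip 5pt

Matroids are finite, and our terminology follows Oxley \cite{oxley}. We write $|M|$ for $|E(M)|$, and abbreviate $X \cup \{e\}$ and $X-\{e\}$ to $X \cup e$ and $X-e$. A \emph{triangle} is a three-element circuit, and `maximal' refers to inclusion. We freely use the facts that subsets of claws are claws, and that if $F$ is a flat of $M$, then every claw of $M|F$ is a claw of $M$.

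\section{The Bound}

Put $f(r,t)=|M_{r,t}|$. A binary projective geometry of rank $k$ has $1+2+\dots+2^{k-1}$ elements, so $f(r,t)$ is the sum of the first $r$ terms of the sequence
\begin{equation}\label{seq}
\underbrace{1,\dots,1}_{t},\ \underbrace{2,\dots,2}_{t},\ \underbrace{4,\dots,4}_{t},\ \dots
\end{equation}
This description gives all the arithmetic we need.

\begin{lemma}\label{arith}
Let $r \ge 0$ and $t \ge 1$ be integers.
\begin{enumerate}[(a)]
\item If $s$ is an integer with $0 \le s \le \min(r,t)$, then $s+2f(r-s,t) \ge f(r,t)$, with equality only if $s=\min(r,t)$.
\item If $r_1,\dots,r_t$ are nonnegative integers with sum at least $r$, then $\sum_i (2^{r_i}-1) \ge f(r,t)$, with equality only if the $r_i$ have sum $r$ and no two differ by more than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among all multisets of at least $r$ terms taken from (\ref{seq}), the first $r$ terms form the unique one of least sum. For (a), apply this to $s$ ones together with the doubles of the first $r-s$ terms; in the case of equality, count the ones. For (b), take the terms $1,2,\dots,2^{r_i-1}$ for each $i$. Equality requires exactly $r$ terms. It also rules out $r_i \ge r_j+2$, since then $2^{r_j+1}$ would be used while $2^{r_j}$ is used fewer than $t$ times.
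\end{proof}

Let $S$ be a claw of a simple rank-$r$ matroid $M$. A \emph{complement} of $S$ is a flat $F=\cl(B-S)$, where $B$ is a basis of $M$ containing $S$. Every $e \notin S$ belongs to some complement, because $S \cup e$ is independent. A complement $F$ has rank $r-|S|$, and the union of $S$ with any basis of $F$ is a basis of $M$. Hence $r_M(S \cup X)=|S|+r_M(X)$ for all $X \subseteq F$. It follows that $S \cap F=\varnothing$ and
\begin{equation}\label{skew}
\cl(S \cup X) \cap F=\cl(X) \quad \text{for all } X \subseteq F.
\end{equation}

Say that a matroid $M$ is \emph{$t$-tight} if it is simple, has no $(t+1)$-claw, and has exactly $f(r(M),t)$ elements. We now prove the bound, and record what the count says about $t$-tight matroids.

\begin{theorem}\label{bound}
Let $t \ge 1$, and let $M$ be a simple rank-$r$ matroid without a $(t+1)$-claw. Then $|M| \ge f(r,t)$. If $M$ is $t$-tight, then for every maximal claw $S$ and every complement $F$ of $S$,
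\begin{enumerate}[(i)]
\item $|S|=\min(r,t)$,
\item $M|F$ is $t$-tight, and
\item the sets $P_x=\cl(S \cup x)-S$, for $x \in F$, partition $E(M)-S$ into pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r \ge 1$, let $S$ be any maximal claw, and let $F$ be any complement of $S$. Singletons are claws, so $1 \le |S| \le \min(r,t)$.

Let $x \in F$. The independent set $S \cup x$ is not a claw, so $|P_x| \ge 2$. If $w \in P_x$, then $w \notin \cl(S)$, so $\cl(S \cup w)=\cl(S \cup x)$; by (\ref{skew}), this flat meets $F$ in $x$ alone. Thus $w$ determines $x$, and the sets $P_x$ are pairwise disjoint. The inductive hypothesis for $M|F$ and Lemma~\ref{arith}(a) now give
\[
|M| \ge |S|+2|F| \ge |S|+2f(r-|S|,t) \ge f(r,t).
\]
If $M$ is $t$-tight, then these three inequalities are equalities, which yields (iii), (ii) and (i) respectively.
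\end{proof}

\section{Equality}

It remains to identify the $t$-tight matroids. We start with $t=1$, using the classical construction of a binary vector space from a Steiner triple system whose planes are Fano planes.

\begin{lemma}\label{pg}
Every $1$-tight matroid $M$ of rank $r \ge 1$ is isomorphic to $\PG(r-1,2)$.
\end{lemma}

\begin{proof}
Each hyperplane $H$ is a complement of the maximal claw $\{e\}$ for any $e \notin H$, so $M|H$ is $1$-tight by Theorem~\ref{bound}(ii). Repeating this, we see that every rank-$k$ flat has $2^k-1$ elements.

Define a commutative addition on $V=E(M) \cup \{0\}$, where $0$ is a new element acting as the identity, by letting $x+x=0$ and letting $x+y$ be the third point on the line through distinct points $x$ and $y$. A line together with $0$ is a Klein four-group, so associativity need only be checked for three non-collinear points $x,y,z$. The three lines joining them cover six of the seven points of their plane. Neither $(x+y)+z$ nor $x+(y+z)$ is on one of these lines, so both equal the seventh point.

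Thus $V$ is an $r$-dimensional vector space over $\GF(2)$. For $X \subseteq E(M)$, the set $\cl(X) \cup \{0\}$ is a subspace, whose size shows that it has dimension $r_M(X)$. So dependent sets of $M$ are linearly dependent. An independent set $X$ of $M$ is linearly independent, since no $x \in X$ lies in the subspace $\cl(X-x) \cup \{0\}$. The lemma follows.
\end{proof}

Now let $S$ be a maximal claw of a $t$-tight matroid $M$ of rank at least $t$, and let $F$ be a complement of $S$. By Theorem~\ref{bound}, we have $|S|=t$, and we can write $P_x=\{x,x'\}$ for each $x \in F$. Both $S \cup x$ and $S \cup x'$ are independent, so $S \cup P_x$ contains a unique circuit $C_x$, and $P_x \subseteq C_x$. Since $M$ is simple, $C_x$ meets $S$.

\begin{lemma}\label{disjoint}
In this setting, if $\{x,y\} \subseteq F$ is a $2$-claw, then $C_x \cap C_y=\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $s \in C_x \cap C_y$; then $s \in S$. Let $I$ be the independent set $S \cup \{x,y\}$. By (\ref{skew}) we have $\cl(I) \cap F=\{x,y\}$. A flat that contains $S$ and meets some $P_z$ contains $z$, so Theorem~\ref{bound}(iii) gives $\cl(I)=I \cup \{x',y'\}$. The fundamental circuits of $x'$ and $y'$ with respect to $I$ are $C_x$ and $C_y$, and both contain $s$. Hence $I-s$ spans none of $s,x',y'$, and is a $(t+1)$-claw, a contradiction.
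\end{proof}

The next result, together with Theorem~\ref{bound}, proves Theorem~\ref{main}.

\begin{theorem}\label{equality}
If $M$ is a $t$-tight matroid of rank $r \ge 2t$, then $M \cong M_{r,t}$.
\end{theorem}

\begin{proof}
Write $x \sim y$ if $x=y$ or some triangle contains $x$ and $y$. Thus $x \not\sim y$ exactly when $\{x,y\}$ is a $2$-claw.

\begin{claim}
The relation $\sim$ is an equivalence relation on $E(M)$.
\end{claim}

\begin{subproof}
Otherwise there are triangles $\{e,x,a\}$ and $\{e,y,b\}$ such that $\{x,y\}$ is a $2$-claw. Here $a \ne b$, since $e,x,y$ are not collinear. Extend $\{x,y\}$ to a maximal claw $S$. A claw meets a triangle at most once, so $e,a,b$ are three elements of $\cl(S \cup e)-S$. This contradicts Theorem~\ref{bound}(iii), applied to a complement of $S$ containing $e$.
\end{subproof}

\begin{claim}
There are exactly $t$ equivalence classes.
\end{claim}

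\begin{subproof}
Let $S$ be a maximal claw. Its $t$ elements are pairwise inequivalent, so it suffices to show that each $e \notin S$ is equivalent to one of them. Choose a complement $F$ of $S$ containing $e$, and a maximal claw $U$ of $M|F$ containing $e$. The matroid $M|F$ is $t$-tight of rank $r-t \ge t$, so $|U|=t$ by Theorem~\ref{bound}(i). By Lemma~\ref{disjoint}, the sets $C_u \cap S$, for $u \in U$, are $t$ disjoint nonempty subsets of the $t$-element set $S$. Each is therefore a singleton. In particular, $C_e$ is a triangle containing $e$ and an element of $S$.
\end{subproof}

Let the classes be $E_1,\dots,E_t$, with ranks $r_1,\dots,r_t$; note that $\sum_i r_i \ge r$. Every triangle lies within a class, so no $M|E_i$ has a $2$-claw. By the case $t=1$ of Theorem~\ref{bound} and by Lemma~\ref{arith}(b),
\[
f(r,t)=\sum_{i=1}^t |E_i| \ge \sum_{i=1}^t (2^{r_i}-1) \ge f(r,t).
\]
Equality in the first inequality makes each $M|E_i$ a binary projective geometry, by Lemma~\ref{pg}. Equality in the second shows that $\sum_i r_i=r$, so that $M$ is the direct sum of the $M|E_i$, and that no two $r_i$ differ by more than $1$. Hence $M \cong M_{r,t}$.
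\end{proof}

Finally, Lemma~\ref{disjoint} also recovers the description in \cite[Theorem 3.3]{nn} of the $t$-tight matroids $M$ with $t<r<2t$. In this range, a complement $F$ of a maximal claw $S$ has rank $r-t$ and size $f(r-t,t)=r-t$, so is itself a claw. Thus $S \cup F$ is a basis whose fundamental circuits $C_x$, for $x \in F$, are pairwise disjoint. It follows that $M$ is the direct sum of these $r-t$ circuits and a set of coloops.

\end{document}
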